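\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Busemann points of nilpotent groups of step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodart and Tashiro conjectured that every Cayley graph of a virtually nilpotent group of step 2 has finitely many orbits of Busemann points. We show that the conjecture is false, and that it becomes true when bounded errors are allowed. The free nilpotent group of step 2 and rank 3 has a continuum of Busemann points in its standard Cayley graph, and so does some Cayley graph of every virtually nilpotent group of step at least 3. In step 2, however, there are always only finitely many Busemann points up to bounded functions. The finiteness is proved by studying which solutions of a discrete Pontryagin equation stay bounded along a ray.
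\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every geodesic ray in a Cayley graph converges to a point of the horofunction boundary, called a Busemann point. For groups of polynomial growth, the set of these points has been expected to be small. Part of the interest comes from an observation of Karlsson: a finite orbit in the boundary gives a homomorphism from a subgroup of finite index onto the integers. See the introduction of \cite{BT}.

For free abelian groups, Develin \cite{Dev} classified the orbits of Busemann points by the faces of the convex hull of the generators, so there are finitely many orbits. Walsh \cite{Wal} found finite orbits in all nilpotent groups. Tointon and Yadin \cite{TY} treated groups of linear growth, and conjectured that every group of polynomial growth has only countably many Busemann points.

Bodart and Tashiro \cite{BT} disproved that conjecture in the Cartan group, the free nilpotent group of rank 2 and step 3. They also proved that there are finitely many orbits in torsion-free groups of step 2 with a cyclic commutator subgroup. This led them to the following refinement \cite[Conjecture~1(b)]{BT}: \emph{if a group is virtually nilpotent of step 2, then for every finite generating set there are finitely many orbits of Busemann points, and in particular countably many Busemann points.}

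This paper settles the refined conjecture. It holds up to bounded errors, and it fails as stated.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a finitely generated group that is virtually nilpotent of step at most 2. For every finite generating set, there are only finitely many Busemann points up to bounded functions.
\end{theorem}

\begin{theorem}\label{thm:continuum}
Let $\Gamma$ be a finitely generated group with a torsion-free nilpotent subgroup $N$ of finite index. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $N$ has step 2 and contains three elements whose three pairwise commutators are linearly independent in $[N,N]$, or
\item $N$ has step at least 3.
\end{enumerate}
Then some finite generating set of $\Gamma$ has a continuum of Busemann points.
\end{theorem}

In the simplest example both phenomena occur for the standard generators.

\begin{corollary}\label{cor:free}
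The standard Cayley graph of the free nilpotent group of step 2 and rank $r\geq 3$ has a continuum of Busemann points. Up to bounded functions there are exactly $3^r-1$ of them. In particular, \cite[Conjecture~1(b)]{BT} is false.
\end{corollary}

Theorem~\ref{thm:finite} does not extend to step 3, since the Busemann points of the Cartan group constructed in \cite[Theorem~C]{BT} have infinite orbits even modulo bounded functions. It was suggested in \cite{BT} that filiform groups such as the Engel group might have only countably many Busemann points. Theorem~\ref{thm:continuum}(ii) shows that this is false for a suitable generating set. Which of the remaining groups of step 2 have countably many Busemann points for all generating sets is not decided here, beyond what is known from \cite{Dev,BT}.

The approach comes from Hakavuori's proof \cite{Hak} that infinite geodesics are lines in Carnot groups of step 2 with a strictly convex norm. There the Pontryagin Maximum Principle attaches to a geodesic with control $u$ a skew-symmetric form $B$ and a \emph{bounded} curve of covectors $a$ with $\dot a=B(u,\cdot)$. Boundedness forces the long-time averages of $u$ into $\ker B$. For a word metric neither the maximum principle nor strict convexity is available, so the argument will be run from the other end. Given a ray, consider all the forms $B$ for which the equation has a bounded solution. The ray stays near their common kernel, and this allows the commutators that they detect to be adjusted by rearranging letters, at no cost in length. All other commutators can be adjusted at a bounded cost.

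Several further ingredients have earlier sources. Rearrangements of geodesic words, and the use of conjugation to produce commutators cheaply, appear in \cite{BT}, building on the work of Stoll \cite{Sto}. Cutting a path into boundedly many pieces with a prescribed total displacement goes back to Burago \cite{Bur}. The words used for Theorem~\ref{thm:continuum}(i) are, up to reversal and the choice of exponents, those with which Lejeune, Rigo and Rosenfeld \cite{LRR} produced singleton classes of 2-binomial equivalence. Lemma~\ref{lem:three} is a version of their result, and a proof is included.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and defines the type of a ray, an invariant that takes finitely many values.

Section~\ref{sec:covectors} contains the main estimate, Proposition~\ref{prop:correction}. It says that a commutator of any size can be absorbed into a ray at a bounded cost. Section~\ref{sec:finite} deduces that rays of the same type have Busemann functions at a bounded distance, which proves Theorem~\ref{thm:finite}.

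Section~\ref{sec:continuum} shows that the bounded cost cannot be removed. It constructs a continuum of rays that are the only geodesics between their points, and proves Theorem~\ref{thm:continuum} and Corollary~\ref{cor:free}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Busemann points}

Let $S$ be a finite symmetric generating set of a group $\Gamma$, and let $d$ be the left-invariant word metric. Write $\abs{g}_S=d(e,g)$. A word $w$ in $S$ has length $\abs{w}$ and value $\bar w\in\Gamma$.

\begin{definition}
A \emph{ray} is a sequence $(\gamma_n)_{n\geq0}$ in $\Gamma$ with $d(\gamma_n,\gamma_m)=\abs{n-m}$. Its \emph{Busemann function} is
\[
b_\gamma(x)=\lim_{m\to\infty}\bigl(d(x,\gamma_m)-m\bigr),
\]
and its \emph{Busemann point} is the function $b_\gamma-b_\gamma(e)$.
\end{definition}

The sequence in the limit is nonincreasing, bounded and integer valued, so it is eventually constant. Discarding an initial segment of $\gamma$ changes $b_\gamma$ by a constant.

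\begin{lemma}\label{lem:compare}
Let $\gamma$ and $\eta$ be rays and let $C\geq0$. Suppose that for infinitely many $n$ there is an $m$ with $d(\gamma_n,\eta_m)\leq m-n+C$. Then $b_\eta\leq b_\gamma+C$.
\end{lemma}

\begin{proof}
For such $n$ and $m$, we have $b_\eta(x)\leq d(x,\eta_m)-m\leq d(x,\gamma_n)-n+C$. Let $n\to\infty$.
\end{proof}

\subsection{Nilpotent groups}

The convention for commutators is $[g,h]=ghg^{-1}h^{-1}$. Let $N$ be a finitely generated nilpotent group with lower central series $N=N_1\geq N_2\geq\cdots$. Commutators make the sum of the spaces $V_k=(N_k/N_{k+1})\otimes\QQ$ into a graded Lie algebra generated by $V_1$. If $N$ is torsion-free, its step is the largest $k$ with $V_k\neq0$.

In step 2, commutators are central and bilinear. Permuting the factors of a product therefore multiplies it by one commutator for each pair of factors whose order is reversed.

Every finitely generated virtually nilpotent group has a torsion-free nilpotent normal subgroup of finite index.

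\subsection{The type of a ray}\label{subsec:type}

Let $N$ be a normal subgroup of finite index in $\Gamma$. The \emph{quotient graph} has the vertex set $\Gamma/N$ and a directed edge from $p$ to $ps$, labeled $s$, for each vertex $p$ and each $s\in S$. Its base vertex is $o=N$. A path in the Cayley graph projects to a directed path in the quotient graph, and a path in the quotient graph spells a word in $S$.

\begin{definition}
The \emph{type} of a ray is the set of edges of the quotient graph that its projection traverses infinitely often.
\end{definition}

A type is strongly connected, and there are finitely many types. When $N=\Gamma$, the type is the set of letters that occur infinitely often.

Euler's theorem will be used in the following form. A finite connected directed multigraph in which every vertex has equal in-degree and out-degree has a closed path, based at any given vertex, that uses each edge exactly once.

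\subsection{Splitting measures}

The following theorem of Stromquist and Woodall \cite{SW} will be used to take a fraction of a path.

\begin{theorem}[\cite{SW}]\label{thm:SW}
Let $\mu_1,\dots,\mu_n$ be non-atomic probability measures on an interval and let $\theta\in[0,1]$. Then there is a union $U$ of at most $n$ subintervals such that $\mu_i(U)=\theta$ for all $i$.
\end{theorem}

\section{Bounded covectors along a ray}\label{sec:covectors}

In this section, $N$ is a torsion-free normal subgroup of finite index in $\Gamma$, of step at most 2. Fix an infinite directed path $\eta$ in the quotient graph that starts at $o$. Let $D$ be the set of its edges, and assume that each of them is traversed infinitely often.

A \emph{path} will mean a directed path with edges in $D$, and a \emph{loop} is a path from $o$ to $o$. A \emph{segment} is a finite, possibly empty, sequence of consecutive edges of $\eta$. Let $L\leq N$ be the subgroup generated by the values of loops. The aim of the section is the following estimate.

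\begin{proposition}\label{prop:correction}
There is a constant $C$ with the following property. For every $z\in[L,L]$ and every time $t$ at which $\eta$ visits $o$, there is a segment $v$ that starts at time $t$, is a loop, and satisfies
\[
\abs{z\bar v}_S\leq\abs{v}+C.
\]
\end{proposition}

All constants in this section, including those implicit in $O(\cdot)$, may depend on $\Gamma$, $S$, $N$ and $\eta$. They never depend on $z$, on $t$, or on the choice of a segment.

\subsection{Displacements}

Subgroups of $N$ are finitely generated, so there are loops $h_1,\dots,h_q$ whose values generate $L$. Set
\[
V=(L/[L,L])\otimes\RR,\qquad W=[L,L]\otimes\RR.
\]
The group $[L,L]$ is central in $N$. It is a lattice in $W$ and will be written additively there. The commutator induces a skew-symmetric bilinear map $[\cdot,\cdot]\colon V\times V\to W$ whose image spans $W$. Fix Euclidean norms on $V$ and $W$.

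For every vertex $p$ of $D$ choose a path $\tau_p$ from $o$ to $p$, with $\tau_o$ empty. For a path $w$ from $p$ to $p'$, put
\[
\hat w=\bar\tau_p\,\bar w\,\bar\tau_{p'}^{-1}.
\]
If $\rho$ is a path from $p'$ to $o$, then $\hat w$ is the quotient of the values of the loops $\tau_pw\rho$ and $\tau_{p'}\rho$. Hence $\hat w\in L$. The map $w\mapsto\hat w$ is multiplicative, and $\hat w=\bar w$ for loops. The \emph{displacement} $X(w)\in V$ is the image of $\hat w$. It is the sum of the displacements of the edges of $w$.

A \emph{rearrangement} of a loop $v$ is a loop $v'$ that uses every edge as many times as $v$ does. Its \emph{increment} $\bar v'\bar v^{-1}$ belongs to $[L,L]$. Increments add up when loops are concatenated.

\subsection{The common kernel}

Let $X(t)$ be the displacement of the first $t$ edges of $\eta$, and let $u(t)=X(t+1)-X(t)$ be the discrete control. A functional $\beta\in W^*$ defines a skew-symmetric form and a sequence of covectors by
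\[
B_\beta=\beta([\cdot,\cdot]),\qquad a_\beta(t)=B_\beta(X(t),\cdot)\in V^*.
\]
These satisfy $a_\beta(t+1)-a_\beta(t)=B_\beta(u(t),\cdot)$, the discrete form of the Pontryagin equation used in \cite{Hak}.

\begin{definition}
Let $\mathcal B\subset W^*$ be the subspace of those $\beta$ for which $a_\beta$ is bounded. Let $W_0\subset W$ be the annihilator of $\mathcal B$. The distance from $z\in W$ to $W_0$ is denoted by $\norm{z}_0$.
\end{definition}

\begin{lemma}\label{lem:kernel}
The points $X(t)$ stay at a bounded distance from the subspace $K=\bigcap_{\beta\in\mathcal B}\ker B_\beta$. Consequently, for all segments $w,w'$ and all $i$,
\[
\norm{[X(w),X(w')]}_0=O(1),\qquad\norm{[X(h_i),X(w)]}_0=O(1).
\]
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_l$ be a basis of $\mathcal B$. The linear map
\[
Y\mapsto\bigl(B_{\beta_1}(Y,\cdot),\dots,B_{\beta_l}(Y,\cdot)\bigr)
\]
has kernel $K$ and is bounded on the sequence $X(t)$. This proves the first claim. The displacement of a segment has the form $X(t')-X(t)$, so it is the sum of an element of $K$ and a bounded vector. Since $[K,V]\subset W_0$, the two estimates follow.
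\end{proof}

\subsection{Corrections modulo $W_0$}

By Lemma~\ref{lem:kernel}, moving a few pieces of $\eta$ has only a bounded effect modulo $W_0$, however far they are moved. A second order variation then dominates these effects. This is a discrete counterpart of the Goh condition in optimal control.

\begin{lemma}\label{lem:rearrange}
Let $z\in W$ and let $\eta$ visit $o$ at time $t$. Then some segment that starts at time $t$ is a loop and has a rearrangement whose increment $\omega$ satisfies $\norm{z-\omega}_0=O(1)$.
\end{lemma}

\begin{proof}
Assume that $W_0\neq W$, since otherwise the empty segment works. Let $m=1+\max_i\abs{h_i}$. Call a segment a \emph{block} if it is a loop and uses every edge of $D$ at least $m$ times. The part of $\eta$ after time $t$ is a concatenation of blocks.

\textbf{One block.}
Let $v$ be a block and let $h$ be one of the loops $h_i$. Mark $m$ occurrences in $v$ of each edge of $D$. The marked edges and the stretches between them cut $v$ into at most $2m\abs{D}+1$ segments. Regard these pieces as the edges of a directed multigraph, and remove a collection of marked edges that spells $h$. The remaining multigraph is balanced. It is connected because it still contains a copy of every edge of $D$. By Euler's theorem, its pieces can be assembled into a loop $v^*$.

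The loop $hv^*$ is a rearrangement of $v$ obtained by permuting boundedly many segments. By Lemma~\ref{lem:kernel}, its increment is $O(1)$ modulo $W_0$.

\textbf{Several blocks.}
Let now $v=v_1\cdots v_k$ be a product of $k$ consecutive blocks. Rearrange it into $hv_1^*\cdots hv_k^*$, and then move the copies of $h$ to the front one at a time. The $j$th copy crosses a loop whose displacement is $X(v_1\cdots v_{j-1})$. By Lemma~\ref{lem:kernel}, each move contributes $O(1)$ modulo $W_0$. Thus $v$ has a rearrangement $h^kv^*$ with
\[
X(v^*)=X(v)-kX(h),
\]
and with increment $O(k)$ modulo $W_0$.

Apply this to $k$ blocks $v$ with $h=h_i$, and to the next $k$ blocks $w$ with $h=h_j$. The result is the loop $h_i^kv^*h_j^kw^*$. Exchanging the adjacent loops $v^*$ and $h_j^k$ adds
\[
[kX(h_j),X(v^*)]=k[X(h_j),X(v)]+k^2[X(h_i),X(h_j)]
\]
to the increment. Hence, for all $i$ and $j$, any $2k$ consecutive blocks have a rearrangement whose increment $\omega$ satisfies
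\begin{equation}\label{eq:second-order}
\norm{\omega-k^2[X(h_i),X(h_j)]}_0=O(k).
\end{equation}

\textbf{Reaching the target.}
Let $P$ be the orthogonal projection of $W$ onto $W_0^\perp$. The vectors $[X(h_i),X(h_j)]$ form a symmetric spanning set of $W$. So there is $c>0$ such that every unit vector $\zeta\in W_0^\perp$ has inner product at least $c$ with one of them. Fix $k$ large. By \eqref{eq:second-order}, there is a constant $R\geq1$ such that for every such $\zeta$, any $2k$ consecutive blocks have a rearrangement with
\[
\langle P\omega,\zeta\rangle\geq1,\qquad\norm{P\omega}\leq R.
\]
If $y\in W_0^\perp$ has $\norm{y}>R^2$, then the choice $\zeta=y/\norm{y}$ gives
\[
\norm{y-P\omega}^2\leq\norm{y}^2-2\norm{y}+R^2\leq\norm{y}^2-1.
\]
Start from $y=Pz$ and apply this to successive groups of $2k$ blocks. After finitely many groups the remainder has norm at most $R^2$.
\end{proof}

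\subsection{Corrections inside $W_0$}

In the directions of $W_0$ the covectors are unbounded. A bounded number of conjugations then produces increments of any size.

\begin{lemma}\label{lem:conjugate}
Let $z\in W_0$ and let $\eta$ visit $o$ at time $t$. Then there are a segment $v$, which starts at time $t$ and is a loop, and a word $v'$ in $S$, such that
\[
\abs{v'}\leq\abs{v}+O(1),\qquad\bar v'\bar v^{-1}\in[L,L],\qquad\norm{z-\bar v'\bar v^{-1}}=O(1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A\subset W$ be the convex hull of the vectors $\pm[X(h_i),X(w)]$, where $w$ ranges over the segments after time $t$. The vectors $X(h_i)$ span $V$. Therefore a functional that is bounded on $\mathcal A$ belongs to $\mathcal B$, and so it vanishes at $z$. Since $\mathcal A$ is symmetric, no functional strictly separates $z$ from $\mathcal A$, and $z$ lies in the closure of $\mathcal A$. By Carath\'eodory's theorem, $z$ is within distance 1 of a sum of at most $\dim W+1$ terms
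\[
\pm\theta\,[X(h_i),X(w)],\qquad\theta\in[0,1].
\]

Consider one term, and identify the $j$th edge of $w$ with the interval $[j-1,j]$. For each edge of $D$ that occurs in $w$, take the normalized Lebesgue measure on its occurrences. Theorem~\ref{thm:SW} gives at most $\abs{D}$ disjoint intervals that together contain exactly the fraction $\theta$ of the occurrences of each edge. After rounding their endpoints to integers, $\theta X(w)$ is within $O(1)$ of the sum of the displacements of at most $\abs{D}$ segments. Consequently
\begin{equation}\label{eq:few-terms}
\Bigl\lVert z-\sum_l[g_l,\hat w_l]\Bigr\rVert=O(1),
\end{equation}
where the sum has at most $\abs{D}(\dim W+1)$ terms, each $g_l$ is one of the elements $\bar h_i^{\pm1}$, and each $w_l$ is a segment after time $t$.

Let $v$ be a segment that starts at time $t$, is a loop, and contains all the $w_l$. If $w_l$ runs from $p$ to $p'$, insert into $v$ a shortest word for $\bar\tau_p^{-1}g_l\bar\tau_p$ at the beginning of $w_l$, and a shortest word for $\bar\tau_{p'}^{-1}g_l^{-1}\bar\tau_{p'}$ at its end. The resulting word $v'$ has length $\abs{v}+O(1)$.

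Write $\bar v$ as the product of the elements $\hat f$ over the successive edges $f$ of $v$. Then $\bar v'$ is the same product with $g_l$ inserted before the factors of $\hat w_l$ and $g_l^{-1}$ after them. Cancel each $g_l$ against its inverse. This produces the commutator $[g_l,\hat w_l]$ and boundedly many commutators $[g_l,g_{l'}^{\pm1}]$. The claim now follows from \eqref{eq:few-terms}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correction}]
Lemma~\ref{lem:rearrange} gives a segment $v_1$ starting at time $t$ and a rearrangement $v_1'$, with increment $\omega$, such that $z-\omega$ is within $O(1)$ of some $z_0\in W_0$. Apply Lemma~\ref{lem:conjugate} to $z_0$ at the time when $v_1$ ends, and call the resulting segment and word $v_2$ and $v_2'$. For $v=v_1v_2$ we get
\[
z\bar v=z'\,\bar v_1'\bar v_2',\qquad z'\in[L,L],\quad\norm{z'}=O(1).
\]
Since $[L,L]$ is a lattice in $W$, the element $z'$ belongs to a fixed finite set. Finally, $\abs{v_1'v_2'}\leq\abs{v}+O(1)$.
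\end{proof}

\section{Finiteness up to bounded functions}\label{sec:finite}

Since there are finitely many types, Theorem~\ref{thm:finite} will follow from a comparison of two rays of the same type.

\begin{proposition}\label{prop:same-type}
Let $N$ be a torsion-free normal subgroup of finite index in $\Gamma$, of step at most 2. If two rays $\gamma$ and $\eta$ have the same type, then $b_\gamma-b_\eta$ is bounded.
\end{proposition}

\begin{proof}
Discard initial segments so that both projections use only edges of the common type $D$ and start at the same vertex. Left translations act by automorphisms on both graphs. After translating both rays, assume that $\gamma_0=e$ and $\eta_0=g\in N$. Use the notation of Section~\ref{sec:covectors} for the projection of $\eta$.

Let $n$ be one of the infinitely many times with $\gamma_n\in N$, and let $w$ be the loop traced by $\gamma$ up to time $n$. Choose an initial loop $v_0$ of $\eta$ that uses every edge of $D$ more than twice as many times as $w$ does. By Euler's theorem, there is a loop $v_1$ such that $wwv_1$ is a rearrangement of $v_0$. Thus
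\[
\abs{v_1}=\abs{v_0}-2n,\qquad\bar v_0=\bar w^2\bar v_1z\quad\text{for some }z\in[L,L].
\]
Let $v$ be the segment given by Proposition~\ref{prop:correction} for this $z$ at time $\abs{v_0}$, and put $m=\abs{v_0}+\abs{v}$.

In step 2, both $\bar w^{-1}g\bar w^2$ and $g^2\bar wg^{-1}$ are equal to $[g,\bar w]g\bar w$. Hence
\[
\gamma_n^{-1}\eta_m=\bar w^{-1}g\,\bar v_0\bar v=g^2\,\bar w\,g^{-1}\,\bar v_1\,(z\bar v),
\]
and therefore
\[
d(\gamma_n,\eta_m)\leq3\abs{g}_S+n+(\abs{v_0}-2n)+\abs{v}+C=m-n+3\abs{g}_S+C.
\]
The constant does not depend on $n$. By Lemma~\ref{lem:compare}, $b_\eta-b_\gamma$ is bounded above. Exchanging the two rays gives a lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose $N$ as in Proposition~\ref{prop:same-type}. The quotient graph has $\abs{S}\,[\Gamma:N]$ edges, so up to bounded functions there are at most $2^{\abs{S}[\Gamma:N]}$ Busemann points.
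\end{proof}

\section{Uncountability of Busemann points}\label{sec:continuum}

The proof of Proposition~\ref{prop:correction} indicates where to look for a counterexample to the exact statement. The increment in Lemma~\ref{lem:rearrange} costs nothing, whereas Lemma~\ref{lem:conjugate} inserts extra letters. If $a_\beta$ is bounded, then every limit point of $X(t)/t$ lies in $\ker B_\beta$, as in \cite{Hak}. So for a ray whose averages $X(t)/t$ accumulate at each of its letters, $\mathcal B=0$ and Lemma~\ref{lem:rearrange} gives nothing. The rays below are of this kind: they cycle through their letters in rapidly growing runs.

\subsection{Rigid words}

\begin{definition}
A subset $A\subset S$ is \emph{exposed} if every word in the letters of $A$ is geodesic, and every geodesic word with the same value is also a word in $A$. An infinite word in $A$ is \emph{rigid} if it has arbitrarily long prefixes $w$ such that $w$ is the only word in $A$ with value $\bar w$.
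\end{definition}

\begin{lemma}\label{lem:rigid}
If $A$ is exposed, then the rays from $e$ spelled by distinct rigid words in $A$ have distinct Busemann points.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\eta$ be two such rays. Both Busemann functions vanish at $e$. If they are equal, then $b_\eta(\gamma_n)=-n$, so $d(\gamma_n,\eta_m)=m-n$ for all large $m$. Thus $\gamma_n$ lies on a geodesic from $e$ to $\eta_m$. For arbitrarily large $m$, the only such geodesic is $\eta$ itself. Hence $\gamma_n=\eta_n$ for every $n$.
\end{proof}

The next lemma produces exposed sets. Let $N$ be a nilpotent normal subgroup of finite index in $\Gamma$. Conjugation gives an action of the finite group $\Gamma/N$ on $V_1=(N/[N,N])\otimes\QQ$. Fix an invariant rational inner product on $V_1$.

\begin{lemma}\label{lem:exposed}
Let $Y\in V_1$ be nonzero, and let $Z_1,\dots,Z_k\in V_1$ be orthogonal to $Y$. Then there are a rational $\epsilon>0$, an integer $M>0$, and elements $a_i\in N$ with images $M(Y+\epsilon Z_i)$ in $V_1$, such that $\{a_1,\dots,a_k\}$ is exposed in some finite symmetric generating set of $\Gamma$.
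\end{lemma}

\begin{proof}
For sufficiently small $\epsilon$, every $\phi\in\Gamma/N$ satisfies
\begin{equation}\label{eq:orbit}
\abs{\langle\phi(Y+\epsilon Z_i),Y\rangle}\leq\langle Y,Y\rangle.
\end{equation}
Indeed, equality holds for all $\epsilon$ if $\phi Y=\pm Y$, and otherwise the inequality is strict at $\epsilon=0$. For every sufficiently divisible $M$ there are elements $a_i$ with the required images.

Let $S_0$ be a finite symmetric generating set, and let $S=S_0\cup\{a_i^{\pm1}\}$. Choose a set $T$ of coset representatives that contains $e$. Identifying an element of $N$ with its image in $V_1$, define
\[
f(gt)=\frac{\langle g,Y\rangle}{M\langle Y,Y\rangle},\qquad g\in N,\ t\in T.
\]
By \eqref{eq:orbit}, $f$ changes by at most 1 along any edge labeled $a_i^{\pm1}$. At a point of $N$ it changes by exactly $\pm1$ along that edge. Along edges labeled by $S_0$ it changes by $O(1/M)$, hence by less than 1 if $M$ is large.

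So $f$ is 1-Lipschitz, and a word of length $n$ in the letters $a_i$ has a value $g$ with $f(g)=n$. Such a word is geodesic. Along any other geodesic from $e$ to $g$, the function $f$ must increase by 1 at every step. By induction this geodesic stays in $N$ and uses only the letters $a_i$.
\end{proof}

\subsection{Three letters in step 2}

Write $\abs{w}_s$ for the number of occurrences of the letter $s$ in $w$. Write $\abs{w}_{st}$ for the number of pairs of positions, not necessarily adjacent, at which $s$ occurs before $t$. For words in the letters $a,b,c$, write $w'\preceq w$ if the two words have the same letter counts and
\[
\abs{w'}_{ba}\leq\abs{w}_{ba},\qquad\abs{w'}_{cb}\leq\abs{w}_{cb},\qquad\abs{w'}_{ac}\leq\abs{w}_{ac}.
\]
This relation is invariant under cyclic permutations of the letters.

\begin{lemma}[cf.\ \cite{LRR}]\label{lem:three}
Let $x_1,x_2,\dots$ be the periodic sequence $a,b,c,a,b,c,\dots$, and let $w_k=x_1^{n_1}\cdots x_k^{n_k}$, with $w_0$ empty. Suppose that $n_k>\abs{w_{k-1}}^3$ for all $k\geq1$. Then $w'\preceq w_k$ implies $w'=w_k$.
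\end{lemma}

\begin{proof}
The proof is by induction on $k$. For $k\leq2$ the word $w'$ contains no $c$ and has $\abs{w'}_{ba}=0$, so the claim holds.

Let $k\geq3$, and write $s,t,r$ for $x_{k-2},x_{k-1},x_k$. Put $w=w_k$ and $y=w_{k-2}$, so that $w=y\,t^{n_{k-1}}r^{n_k}$. The three relevant counts are those of $ts$, $rt$ and $sr$. With $\kappa=\abs{y}_{ts}$ and $\rho=\abs{y}_r$,
\[
\abs{w}_{ts}=\kappa,\qquad\abs{w}_{rt}=\abs{w_{k-1}}_{rt}\leq\rho\abs{w}_t,\qquad\abs{w}_{sr}=\abs{y}_{sr}+n_k\abs{w}_s.
\]
The growth assumption gives
\begin{equation}\label{eq:growth}
\abs{w}_t>\abs{y}^3\geq(\rho+1)\kappa,\qquad\abs{w}_s\geq n_{k-2}>\abs{w_{k-3}}_{sr}=\abs{y}_{sr}.
\end{equation}

Let $w'\preceq w$, and write $w'=vv'$, where $v$ ends with the last $s$ of $w'$. Put $\rho'=\abs{v}_r$. Since $\abs{v}_t\leq\abs{w'}_{ts}\leq\kappa$, we have
\[
\rho'(\abs{w}_t-\kappa)\leq\abs{w'}_{rt}\leq\rho\abs{w}_t.
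\]
By the first part of \eqref{eq:growth}, this forces $\rho'\leq\rho$. Next,
\[
\abs{v}_{sr}+(\rho+n_k-\rho')\abs{w}_s=\abs{w'}_{sr}\leq\abs{y}_{sr}+n_k\abs{w}_s.
\]
By the second part of \eqref{eq:growth}, this forces $\rho'=\rho$ and $\abs{v}_{sr}\leq\abs{y}_{sr}$.

Let $w''$ be obtained from $w'$ by deleting the $n_k$ letters $r$ of $v'$. It has the same letter counts as $w_{k-1}$, and
\begin{gather*}
\abs{w''}_{ts}\leq\kappa=\abs{w_{k-1}}_{ts},\qquad\abs{w''}_{sr}=\abs{v}_{sr}\leq\abs{w_{k-1}}_{sr},\\
\abs{w''}_{rt}=\abs{w'}_{rt}-\abs{v'}_{rt}\leq\abs{w_{k-1}}_{rt}-\abs{v'}_{rt}.
\end{gather*}
So $w''\preceq w_{k-1}$, and by induction $w''=w_{k-1}$. The last inequality then gives $\abs{v'}_{rt}=0$. All the deleted letters were therefore at the end, and $w'=w_{k-1}r^{n_k}=w$.
\end{proof}

\begin{proposition}\label{prop:step-two}
Let $a,b,c$ be elements of a torsion-free nilpotent group $N$ of step 2 such that $[a,b]$, $[b,c]$ and $[c,a]$ are linearly independent. Then there is a continuum of rigid words in $\{a,b,c\}$.
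\end{proposition}

\begin{proof}
The images of $a,b,c$ in $V_1$ are linearly independent, so the value of a word $w$ determines its letter counts. Sorting the letters gives
\[
\bar w=[b,a]^{\abs{w}_{ba}}\,[c,b]^{\abs{w}_{cb}}\,[c,a]^{\abs{w}_{ca}}\;a^{\abs{w}_a}b^{\abs{w}_b}c^{\abs{w}_c}.
\]
Hence the value also determines $\abs{w}_{ba}$, $\abs{w}_{cb}$ and $\abs{w}_{ac}=\abs{w}_a\abs{w}_c-\abs{w}_{ca}$. By Lemma~\ref{lem:three}, every sequence $(n_k)$ with the stated growth defines a rigid word. There is a continuum of such sequences, and they define distinct words.
\end{proof}

\subsection{Two letters in higher step}

In step at least 3, the counts of pairs are replaced by power sums of positions. For finite sets $I,I'$ of positive integers, write $I\sim I'$ if $\sum_Iq=\sum_{I'}q$ for every polynomial $q$ of degree at most 2.

\begin{lemma}\label{lem:power-sums}
For every $n$ there is $T_0$ with the following property. If $E\subset\{1,\dots,n\}$, $T\geq T_0$ and $I\sim\{1,\dots,T\}\setminus E$, then $I\subset\{1,\dots,T\}$.
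\end{lemma}

\begin{proof}
Implicit constants in this proof depend only on $n$. Let $E'=\{1,\dots,T\}\setminus I$ and $F=I\setminus\{1,\dots,T\}$. For every $q$ of degree at most 2,
\begin{equation}\label{eq:power-sums}
\sum_{E'}q=\sum_Eq+\sum_Fq.
\end{equation}
Take first $q(j)=j(T+1-j)$, which is nonpositive on $F$. Then
\[
\sum_{E'}q+\sum_F\abs{q}=\sum_Eq\leq n^2T.
\]
On $E'$ we have $q(j)\geq\frac T2\min(j,T+1-j)$, and on $F$ we have $\abs{q(j)}\geq T(j-T-1)$. So $E'$ has $O(1)$ elements, each equal to $O(1)$ or to $T-O(1)$, and every element of $F$ is $T+O(1)$. Let $E'_+$ be the set of elements of $E'$ that exceed $T/2$.

With $q(j)=j$, equation \eqref{eq:power-sums} gives $\abs{E'_+}T=\abs{F}T+O(1)$. Hence $\abs{E'_+}=\abs{F}$ for large $T$. With $q(j)=j^2$, it now gives
\[
(2T+1)\abs{F}\leq\sum_Fj^2-\sum_{E'_+}j^2=O(1).
\]
So $F$ is empty for large $T$.
\end{proof}

\begin{proposition}\label{prop:step-three}
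Let $a,b$ be elements of a finitely generated nilpotent group $N$. Suppose that there is a linear functional $\chi$ on $V_3$ with
\[
\chi([a,[a,b]])=\chi([b,[a,b]])\neq0.
\]
Then there is a continuum of rigid words in $\{a,b\}$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the common value and let $c=[a,b]$. The assumption implies that $c$ is nonzero in $V_2$, and that $a$ and $b$ are linearly independent in $V_1$. For words $w,w'$ of the same length, write $w\sim w'$ if the sets of positions of $a$ are equivalent. By taking complements, the sets of positions of $b$ are then equivalent too.

\textbf{Words with the same value are equivalent.}
Work modulo $N_4$, where $N_3$ is central. Replacing a word $y\,ba\,y'$ by $y\,ab\,y'$ multiplies its value on the left by
\[
\bar yc\bar y^{-1}=[\bar y,c]\,c,\qquad\text{where }\chi([\bar y,c])=\lambda\abs{y}.
\]
Let the letters $a$ of $w$ be at the positions $j_1<\dots<j_p$. Moving them to the positions $1,\dots,p$ by such swaps shows that
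\[
a^pb^{\abs{w}-p}=g\,c^{\,\sum_i(j_i-i)}\,\bar w,\qquad g\in N_3,\quad\chi(g)=\lambda\sum_i\Bigl(\tbinom{j_i-1}{2}-\tbinom{i-1}{2}\Bigr).
\]
The image of $\bar w$ in $V_1$ determines $p$ and $\abs{w}$. Passing to $V_2$ shows that $\bar w$ determines $\sum_ij_i$. Applying $\chi$ then shows that it determines $\sum_ij_i^2$.

\textbf{Construction.}
Call a word \emph{isolated} if it is equivalent to no other word. Let $x_1,x_2,\dots$ be the sequence $a,b,a,b,\dots$. We choose $n_1,n_2,\dots$ so that, for $w_k=x_1^{n_1}\cdots x_k^{n_k}$, the word $w_kx_{k+1}^m$ is isolated for all $m\geq0$. For $k=0$ this is clear.

Suppose it holds for $k-1$. Then $w_k$ is isolated for every choice of $n_k$. Let $E$ be the set of positions of $x_{k+1}$ in $w_{k-1}$, and let $T=\abs{w_k}$. The positions of $x_k$ in $w_kx_{k+1}^m$ form the set $\{1,\dots,T\}\setminus E$. If $n_k$ is large enough in terms of $\abs{w_{k-1}}$, then Lemma~\ref{lem:power-sums} shows that every equivalent word has all its letters $x_k$ in the first $T$ positions. Such a word has the form $w'x_{k+1}^m$ with $w'\sim w_k$. Hence $w'=w_k$, which completes the induction.

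Every infinite word obtained in this way is rigid. At each stage there are infinitely many admissible values of $n_k$, so there is a continuum of them.
\end{proof}

\subsection{Conclusion of the proofs}

A Cayley graph has at most a continuum of rays, so only lower bounds on the number of Busemann points are needed.

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Both assumptions pass to subgroups of finite index, so assume that $N$ is normal.

\textbf{(i).}
The images of the three given elements span a three-dimensional subspace $\Pi\subset V_1$ such that the bracket is injective on $\Lambda^2\Pi$. Let $Y,Z,Z'$ be an orthogonal basis of $\Pi$. Apply Lemma~\ref{lem:exposed} to $Y$ and the vectors $0,Z,Z'$. The resulting exposed elements $a,b,c$ project to a basis of $\Pi$, so their commutators are linearly independent. Proposition~\ref{prop:step-two} and Lemma~\ref{lem:rigid} give the claim.

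\textbf{(ii).}
There are $P,Q\in V_1$ with $[P,[P,Q]]\neq0$. Otherwise the triple bracket on $V_1$ would be alternating, and the Jacobi identity would give $V_3=0$. Choose $\chi\in V_3^*$ with $\chi([P,[P,Q]])\neq0$. On the plane spanned by $P$ and $Q$, the linear form $\chi([\,\cdot\,,[P,Q]])$ is nonzero. Let $Z$ span its kernel, and let $Y\neq0$ be a vector of the plane orthogonal to $Z$.

Apply Lemma~\ref{lem:exposed} to $Y$ and the vectors $Z,-Z$. This gives exposed elements $a,b$ with images $M(Y\pm\epsilon Z)$. The image of $[a,b]$ in $V_2$ is a nonzero multiple of $[P,Q]$, so
\[
\chi([a,[a,b]])=\chi([b,[a,b]])\neq0.
\]
Proposition~\ref{prop:step-three} and Lemma~\ref{lem:rigid} give the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Take $N=\Gamma$, and let $S$ consist of the $r$ free generators and their inverses. Let $A\subset S$ be a nonempty set that contains no pair $s,s^{-1}$. Let $\ell_A\colon\Gamma\to\RR$ be the homomorphism that equals 1 on $A$ and vanishes on the letters outside $A\cup A^{-1}$. It is 1-Lipschitz, and it increases by 1 exactly along the letters of $A$. So $A$ is exposed, and it is the type of some ray.

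Taking for $A$ three of the free generators, Proposition~\ref{prop:step-two} and Lemma~\ref{lem:rigid} give a continuum of Busemann points. Since $\Gamma$ is countable, there is also a continuum of orbits.

No other sets are types. Indeed, suppose that a ray $\eta$ uses both $s$ and $s^{-1}$ infinitely often, and discard an initial segment so that it uses only letters of its type. Deleting $k$ copies of each of $s$ and $s^{-1}$ from a long prefix changes its value by an element of $[L,L]$. Proposition~\ref{prop:correction} then gives an $m$ with $d(\eta_0,\eta_m)\leq m-2k+C$, which is impossible for large $k$. So there are exactly $3^r-1$ types.

Finally, let $\eta$ have type $A$, and let the type of $\gamma$ contain a letter outside $A$. The sequence $\ell_A(\eta_m)-m$ is eventually equal to a constant $C'$, so $b_\eta\geq C'-\ell_A$. Hence
\[
b_\eta(\gamma_n)-b_\gamma(\gamma_n)\geq C'+n-\ell_A(\gamma_n)\to\infty.
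\]
Together with Proposition~\ref{prop:same-type}, this shows that two Busemann points differ by a bounded function exactly when their rays have the same type.
\end{proof}

\end{document}
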